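\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{exmple}[thrm]{Example}
\newtheorem{ques}[thrm]{Question}
\numberwithin{equation}{section}

\newcommand{\J}{\mathcal{J}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title{Refined algebraic bounds on analytic multiplier ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To every pseudo-effective divisor $L$ we attach an algebraically defined ideal $\J_{\tau}(L)$ lying between the multiplier ideal $\J(T_{min})$ of a current of minimal singularities and Lehmann's diminished ideal $\J_{\sigma}(L)$. Unlike the diminished ideal, it equals $\J(T_{min})$ for every pseudo-effective $\mathbb{Q}$-divisor on a projective bundle over a curve or on a variety with nef tangent bundle. The main step computes $\J(T_{min})$ on a flat fiber bundle from the invariants of the unipotent radical of the holonomy group. We also show that no algebraic construction gives $\J(T_{min})$ for all $L$.
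\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be a pseudo-effective $\mathbb{R}$-divisor on a smooth projective complex variety $X$. Its numerical class contains a closed positive current $T_{min}$ of minimal singularities, and the multiplier ideal $\J(T_{min})$ governs the vanishing and extension theorems available for $L$. The problem of describing this ideal algebraically goes back to \cite{DEL00}. Lehmann \cite{Leh14} constructed the diminished ideal $\J_{\sigma}(L)$ and proved
\begin{equation} \label{oldbound}
\J(T_{min}) \subset \J_{\sigma}(L)
\end{equation}
for divisors with a Zariski decomposition, and for an open dense set of multiples of any $L$. He observed that the general case follows from the strong openness conjecture, since proved by Guan and Zhou \cite{GZ15}. Thus \eqref{oldbound} is now known for every $L$, with equality when $L$ is abundant. For klt adjoint divisors, the Lelong numbers of $T_{min}$ have recently been shown to be those predicted by algebra (\cite{OAI26} in the nef case, \cite{CP26} in general).

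The bound \eqref{oldbound} gives no information when $L$ is nef, although $T_{min}$ may well be singular. The basic examples, due to Demailly--Peternell--Schneider \cite{DPS94} and Koike \cite{Koi15, Koi17}, are curves of self-intersection zero for which $T_{min}$ is the current of integration. Our goal is a bound that detects such singularities and computes them exactly for natural classes of varieties in every dimension.

The diminished ideal is obtained by perturbing $L$ to big divisors, whose minimal currents are understood. We prove a formula for $\J(T_{min})$ on a larger class, the \emph{flatly abundant} divisors (Definition \ref{fadefn}). The formula uses the asymptotic multiplier ideal $\J(\Vert L \Vert_{u})$ of sections with coefficients in unitary flat vector bundles. Perturbing $L$ into this larger class gives the \emph{refined ideal} $\J_{\tau}(L)$ (Definition \ref{taudefn}). Both constructions are algebraic; in particular they commute with automorphisms of $\mathbb{C}$.

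\begin{thrm} \label{main}
Let $L$ be a pseudo-effective $\mathbb{R}$-divisor on a smooth projective variety $X$.
\begin{enumerate}
\item We have $\J(T_{min}) \subset \J_{\tau}(L) \subset \J_{\sigma}(L)$.
\item If $L$ is a flatly abundant $\mathbb{Q}$-divisor, then for every real $c>0$
\begin{equation*}
\J(cT_{min}) = \J_{\tau}(cL) = \J(c\Vert L \Vert_{u}).
\end{equation*}
\item Every pseudo-effective $\mathbb{Q}$-divisor is flatly abundant if $X$ is a projective bundle over a curve, if $X$ has nef tangent bundle, or if $X$ is a flat fiber bundle over a curve or an abelian variety whose fiber is a Mori Dream Space.
\end{enumerate}
\end{thrm}

\subsection{Flat Fiber Bundles}

A flat fiber bundle is a variety $X = \PP \times^{G} F$ over a base $Y$, where $\PP$ is a numerically flat principal bundle with holonomy group $G$ and $F$ is a smooth projective $G$-variety (Definition \ref{ffb}). The projectivization of a semistable bundle on a curve is an example. The next theorem is the source of Theorem \ref{main}, and it shows exactly how much is gained over \eqref{oldbound} in this setting.

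\begin{thrm} \label{flatthm}
Let $X = \PP \times^{G} F$ be a flat fiber bundle and let $U$ be the unipotent radical of $G$. Suppose that $L$ is induced by a big $G$-linearized line bundle $L_{F}$ with section ring $R$. For every $c>0$:
\begin{enumerate}
\item $\J(cT_{min})$ is induced by the asymptotic multiplier ideal, with coefficient $c$, of the graded linear series $R^{U}$ on $F$.
\item $\J_{\sigma}(cL)$ is induced by that of $R$.
\end{enumerate}
The two ideals agree for all $c$ if and only if $U$ acts trivially on $F$.
\end{thrm}

One consequence is that the minimal current of a \emph{nef} Cartier divisor can have an irrational Lelong number along a prime divisor (Example \ref{irrational}).

\subsection{Limits of Algebraic Bounds}

The ideal outcome would be an algebraic formula valid for all $L$. There is none. The following statement is a short consequence of Koike's work \cite{Koi17}.

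\begin{thrm} \label{galois}
There are a nef Cartier divisor $L$ on a rational surface and an automorphism $\gamma$ of $\mathbb{C}$ such that $\J(T_{min})$ is trivial for $L$ and non-trivial for the conjugate divisor $L^{\gamma}$.
\end{thrm}

Example \ref{realclass} exhibits the same failure for an $\mathbb{R}$-divisor on a flat $\mathbb{P}^{1}$-bundle over an abelian surface. Hence the equality given by Theorem \ref{main} (2) and (3) does not extend to all real classes. We do not claim that $\J_{\tau}$ is the smallest algebraic bound: its gain over $\J_{\sigma}$ comes from flat fiber bundles dominated by \'etale covers of $X$.

\subsection{Outline}

Fujita's decomposition theorem \cite{Fuj78, CD17} and its version for singular metrics \cite{HPS18, LS24} say that degree zero quotients of adjoint direct images on a curve are unitary flat. This is a constraint on metrics that goes beyond nefness. To recover $\J(mT)$ from a direct image, however, one must twist by a relatively ample divisor $A$, and an $A$ which keeps the degree equal to zero need not be semipositive. Our main technical result, Theorem \ref{fujita}, says that the direct image is still an extension of a bounded number of unitary flat bundles, the bound being independent of $m$ and $T$. An argument from invariant theory (Lemma \ref{cramer}) shows that such bounded extensions have the same asymptotic base ideals as unitary flat bundles.

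We prove Theorem \ref{flatthm} in Section \ref{analyticsection} and construct $\J_{\tau}$ in Section \ref{refinedsection}. Section \ref{examplessection} proves Theorem \ref{main} (3) and Theorem \ref{galois}.

\section{Background}

Varieties are smooth and projective over $\mathbb{C}$ unless stated otherwise. A current is a closed positive $(1,1)$-current, written locally as $T = \frac{i}{\pi}\partial\bar{\partial}\varphi$, and $\J(T)$ is defined by local integrability against $e^{-2\varphi}$. Projective bundles parametrize quotients.

\subsection{Valuations and Multiplier Ideals}

By a valuation we mean $v = \ord_{\Gamma}$ for a prime divisor $\Gamma$ on a birational model of $X$. We write $A_{X}(v)$ for its log discrepancy and $v(T)$ for the generic Lelong number along $\Gamma$ of the pullback of $T$. For a graded sequence of ideals, $v(\mathfrak{a}_{\bullet}) = \inf_{m} v(\mathfrak{a}_{m})/m$. As in \cite{Nak04}, set $\sigma_{v}(L) = \lim_{\epsilon \to 0} v(\Vert L + \epsilon A \Vert)$ for $A$ ample, and let $N_{\sigma}(L) = \sum_{\Gamma \subset X} \sigma_{\Gamma}(L)\Gamma$.

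Suppose that $\chi$ is a non-negative function on valuations. Consider the coherent ideals $\mathfrak{q}$ for which there is a $\delta>0$ with
\begin{equation*}
v(\mathfrak{q}) + A_{X}(v) \geq (1+\delta)\chi(v) \quad \textrm{for all } v.
\end{equation*}
They are closed under sums, so there is a largest one, which we call $\J(\chi)$. Then
\begin{equation} \label{valuative}
\begin{gathered}
\J(T) = \J(v \mapsto v(T)), \qquad \J_{\sigma}(L) = \J(v \mapsto \sigma_{v}(L)), \\
\J(c \cdot \mathfrak{a}_{\bullet}) = \J(v \mapsto c\,v(\mathfrak{a}_{\bullet})).
\end{gathered}
\end{equation}
The first equality combines \cite{BFJ08} and \cite{GZ15}; see \cite[Appendix B]{BBJ21}. The others are in \cite[Section 6]{Leh14} and \cite{JM12}.

We use three further facts. Let $T$ be a current in the class of $L$ and let $g: X' \to X$ be surjective. Valuations on $X'$ are evaluated on ideals of $X$ by pulling back.
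\begin{itemize}
\item[(A)] $w(g^{*}T) \geq w(\J(T))$ for every valuation $w$ on $X'$. Indeed, local generators $f_{j}$ of $\J(T)$ satisfy $\varphi \leq \log \sum |f_{j}| + O(1)$ by \cite[Section 3]{Dem92}.
\item[(B)] $v(T) \geq \sigma_{v}(L)$, with equality if $L$ is big and $T = T_{min}$. In particular $T \geq [N_{\sigma}(L)]$. See \cite{Bou04}.
\item[(C)] $g^{*}T_{min}$ has minimal singularities in its class \cite[Proposition 1.12]{BEGZ10}.
\end{itemize}

\subsection{Numerically Flat Bundles}

A vector bundle $E$ on $Y$ is numerically flat if $E$ and $E^{*}$ are nef. On a curve this means semistable of degree zero. By \cite[Theorem 1.18]{DPS94} these bundles are the iterated extensions of unitary flat bundles. They form a neutral Tannakian category \cite{Sim92, Lan11}, whose group is denoted $\pi_{1}^{S}(Y)$. The unitary flat bundles are its semisimple objects, so unitary flatness is an algebraic notion.

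Let $\soc^{1}E$ be the largest semisimple subobject of $E$, and define $\soc^{k}E$ by $\soc^{k+1}E/\soc^{k}E = \soc^{1}(E/\soc^{k}E)$. The \emph{Loewy length} of $E$ is the least length of a filtration with unitary flat quotients. Every subobject of Loewy length at most $k$ lies in $\soc^{k}E$.

\begin{lem} \label{restriction}
If $C \subset Y$ is a curve cut out by general very ample divisors, then $\soc^{k}(E|_{C}) = (\soc^{k}E)|_{C}$.
\end{lem}

\begin{proof}
By induction it suffices to take $k=1$ and to restrict to one smooth ample divisor $Z$, with $\dim Y \geq 2$. The containment $\supset$ is clear. The simple factors of $E$ come from irreducible unitary representations, so they remain simple on $Z$ by the Lefschetz theorem. Thus a simple subobject of $E|_{Z}$ is the image of a map $S|_{Z} \to E|_{Z}$ for a simple factor $S$ of $E$. Kodaira--Nakano vanishing for the unitary flat factors of $S^{*} \otimes E$ gives $H^{1}(Y,S^{*} \otimes E(-Z)) = 0$. So the map extends to $Y$, where its image lies in $\soc^{1}E$.
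\end{proof}

\begin{defn} \label{ffb}
Let $G$ be a linear algebraic group and let $\PP \to Y$ be a principal $G$-bundle whose associated vector bundles are all numerically flat. For a smooth projective $G$-variety $F$ we call $f: X = \PP \times^{G} F \to Y$ a \emph{flat fiber bundle}. The bundle $\PP$ comes from a homomorphism $\pi_{1}^{S}(Y) \to G$, and we always replace $G$ by its image, the \emph{holonomy group}. A line bundle $L$ on $X$ is \emph{induced} if it comes from a $G$-linearized line bundle $L_{F}$ on $F$. We use the same word for rational multiples of such $L$, and for ideals coming from $G$-stable ideals on $F$.
\end{defn}

If $L$ is induced, then $f_{*}\OO(L) = \PP \times^{G} H^{0}(F,L_{F})$ is numerically flat. Hence $L$ is nef whenever $L_{F}$ is semiample. The line bundle $K_{X/Y}$ is induced, and there is always an induced $f$-very ample line bundle.

Let $U$ be the unipotent radical of $G$. For a $G$-module $V$ put
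\begin{equation*}
V^{(k)} = \{ s \in V \mid \xi_{1} \cdots \xi_{k}s = 0 \textrm{ for all } \xi_{i} \in \Lie U \}.
\end{equation*}
Subobjects of $\PP \times^{G} V$ correspond to submodules of $V$, and a $G$-module is semisimple exactly when $U$ acts trivially. Therefore
\begin{equation} \label{socle}
\soc^{k}(\PP \times^{G} V) = \PP \times^{G} V^{(k)}.
\end{equation}

\section{Unitary Asymptotic Multiplier Ideals}

\subsection{Definition}

\begin{defn}
Let $L$ be a $\mathbb{Q}$-divisor on $X$. When $mL$ is integral, let $\mathfrak{u}_{m}(L)$ be the sum of the images of all maps $E \otimes \OO(-mL) \to \OO_{X}$ with $E$ unitary flat. Tensor products show that these ideals form a graded sequence. We denote its asymptotic valuations by $v(\Vert L \Vert_{u})$ and its asymptotic multiplier ideals by $\J(c\Vert L \Vert_{u})$.
\end{defn}

Call $\phi: X' \to X$ an \emph{\'etale modification} if it is a birational morphism followed by a finite \'etale cover.

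\begin{lem} \label{unitary}
The number $v(\Vert L \Vert_{u})$ depends only on the numerical class of $L$. If $L$ is pseudo-effective then $v(T_{min}) \leq v(\Vert L \Vert_{u})$. For an \'etale modification $\phi$ we have $\mathfrak{u}_{m}(\phi^{*}L) = \mathfrak{u}_{m}(L) \cdot \OO_{X'}$.
\end{lem}

\begin{proof}
The first claim holds because numerically trivial line bundles are unitary flat. Given a non-zero map $E \to \OO(mL)$, let $s_{j}$ be the images of a local parallel unitary frame. Then $\frac{1}{2m}\log \sum |s_{j}|^{2}$ is independent of the frame and defines a current in the class of $L$. This proves the second claim.

In the last claim $\supset$ is clear. If $\phi$ is birational it preserves fundamental groups, so $E$ and the map $E \to \phi^{*}\OO(mL)$ both descend to $X$. If $\phi$ is finite \'etale, then $\phi_{*}E$ is unitary flat, and by adjunction the map factors through the pullback of a map $\phi_{*}E \to \OO(mL)$.
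\end{proof}

\subsection{Invariants of the Unipotent Radical}

Suppose that $f: X \to Y$ is a flat fiber bundle and that $L$ is an induced line bundle with $L_{F}$ big. Let $R = \bigoplus_{m} H^{0}(F,mL_{F})$, and let $\mathfrak{s}_{m}$ be induced by the base ideal of $R_{m}^{U}$. These ideals form a graded sequence. They are non-zero for large $m$, since a non-zero representation of a unipotent group has a non-zero fixed vector. By \eqref{socle} we have $\mathfrak{s}_{m} \subset \mathfrak{u}_{m}(L)$.

The ring $R^{U}$ need not be Noetherian. The following lemma is a sufficient substitute.

\begin{lem} \label{cramer}
Fix $k \geq 1$ and an induced line bundle $D$. Let $\mathfrak{a}_{m}$ be induced by the base ideal of $H^{0}(F,mL_{F}+D_{F})^{(k)}$. There are a non-zero ideal $\mathfrak{c}$ and finitely many integers $c_{i}$ such that for all large $m$
\begin{equation*}
\mathfrak{c} \cdot \mathfrak{a}_{m} \subset \sum_{i} \mathfrak{s}_{m+c_{i}}.
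\end{equation*}
\end{lem}

\begin{proof}
Put $S = R^{U}$. We first show that there are a non-zero homogeneous $h \in S$ and finitely many homogeneous $e_{i} \in R$ with $hR^{(k)} \subset \sum Se_{i}$. This is trivial for $k=1$. Applying all $k$-fold products of elements of a basis of $\Lie U$ gives a graded $S$-linear map $\delta: R^{(k+1)} \to S^{\oplus N}$ with kernel $R^{(k)}$. Choose homogeneous $e'_{1},\ldots,e'_{p}$ whose images form a basis for the span of the image of $\delta$ over the fraction field of $S$. Let $h'$ be a non-zero maximal minor of the matrix $(\delta e'_{j})$, or $h'=1$ if $p=0$. Cramer's rule gives $h'R^{(k+1)} \subset \sum Se'_{j} + R^{(k)}$, which completes the induction.

As $L_{F}$ is big, for some $c$ there is a non-zero $U$-invariant section $e$ of $cL_{F}-D_{F}$. For $s \in H^{0}(F,mL_{F}+D_{F})^{(k)}$ we have $es \in R^{(k)}$. Thus $hes = \sum a_{i}e_{i}$ with $a_{i} \in S_{m+c_{i}}$, where $c_{i} = c + \deg h - \deg e_{i}$. So $he$ multiplies the base ideal of these sections $s$ into the sum of the base ideals of the $S_{m+c_{i}}$. All these ideals are $G$-stable, so every $G$-translate of $he$ does the same. Let $\mathfrak{c}$ be induced by the ideal that the translates generate.
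\end{proof}

\section{Analytic Multiplier Ideals} \label{analyticsection}

\subsection{Almost Seminegative Metrics on Curves}

Let $C$ be a curve with K\"ahler form $\omega = i\rho\,dy \wedge d\bar{y}$. Suppose that $V$ is a vector bundle with a filtration $0 = V_{0} \subset V_{1} \subset \cdots \subset V$ whose quotients are unitary flat. A smooth splitting identifies $V$ with its graded bundle. This gives $V$ a metric and a flat unitary connection $\nabla$ for which each $V_{j}$ is parallel. The holomorphic structure is $\nabla^{0,1} + \theta$, where the $(0,1)$-form $\theta$ maps $V_{j}$ into $V_{j-1}$.

As is well known, we may take $\theta$ to be harmonic. Indeed, conjugating by $1+\gamma$, where $\gamma$ lowers the grading by $p$, adds $\nabla^{0,1}\gamma$ to the component of $\theta$ lowering the grading by $p$. It does not change the components lowering it by less, so we may apply the Hodge theorem for $p=1,2,\ldots$ in turn. In a parallel unitary frame we then have $\theta = b\,d\bar{y}$ with $b$ antiholomorphic. We write $\beta = b/\sqrt{\rho}$, and $\Vert \theta \Vert$ for the supremum of the operator norm of $\beta$.

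\begin{prop} \label{key}
Let $V$ be numerically flat on $C$ and let $k \geq 0$ be an integer. Suppose that for each $t \in (0,1]$ we have a bounded measurable hermitian form $H_{t}$ on $V$, positive definite almost everywhere, such that
\begin{enumerate}
\item $i\partial\bar{\partial}H_{t}(s,s) \geq -t^{2}H_{t}(s,s)\,\omega$ for every local holomorphic section $s$, and
\item $H_{1} \leq H_{t} \leq t^{-2k}H_{1}$ almost everywhere.
\end{enumerate}
Then $V$ has Loewy length at most $k+1$.
\end{prop}

\begin{proof}
Choose $V_{j}$, $\nabla$ and $\theta$ as above, and regard hermitian forms as self-adjoint endomorphisms. We will average $H_{t}$ to a parallel metric and show that $\theta$ has size $O(t)$ in that metric.

\emph{Step 1: normalization.} Let $Q_{t}$ be the $L^{2}$-orthogonal projection of $H_{t}$ onto the algebra of parallel endomorphisms. This projection commutes with left and right multiplication by parallel endomorphisms. The spectral projections of a parallel self-adjoint endomorphism are parallel, and testing against them shows that the projection preserves inequalities and that $Q_{t}>0$. By Gram--Schmidt there is a parallel automorphism $g_{t}$ preserving each $V_{j}$ with $g_{t}^{*}Q_{t}g_{t} = 1$. From (2) we get
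\begin{equation} \label{distortion}
\Vert g_{t} \Vert \cdot \Vert g_{t}^{-1} \Vert = O(t^{-k}).
\end{equation}
In Steps 2 and 3 we write $H = g_{t}^{*}H_{t}g_{t}$, and we use $b$ and $\beta$ for the coefficients of $\theta^{t} = g_{t}^{-1}\theta g_{t}$. The form $\theta^{t}$ is harmonic and maps $V_{j}$ into $V_{j-1}$. The form $H$ satisfies (1) for the holomorphic structure $\nabla^{0,1}+\theta^{t}$, and its parallel part is the identity. In particular $K = \int \tr(H)\,\omega$ does not depend on $t$.

\emph{Step 2: an inequality on jets.} Work in a parallel unitary frame. A holomorphic section satisfies $s_{\bar{y}} = -bs$, and its derivative $a = s_{y}$ satisfies $a_{\bar{y}} = -ba$. Expanding (1) gives
\begin{equation} \label{jets}
\begin{split}
s^{*}H_{y\bar{y}}s + 2\,\mathrm{Re}\left( s^{*}H_{\bar{y}}a - s^{*}H_{y}bs - s^{*}Hba \right) & \\
+\, a^{*}Ha + s^{*}b^{*}Hbs + t^{2}\rho\, s^{*}Hs & \geq 0.
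\end{split}
\end{equation}
The left side is a hermitian form in the $1$-jet $(s,a)$ with distribution coefficients. The jet bundle has a local frame of jets of holomorphic sections, and the form is non-negative on all constant combinations of this frame. It is therefore a positive semidefinite matrix of measures. Hence \eqref{jets} holds for arbitrary smooth $s$ and $a$.

\emph{Step 3: $\Vert \theta^{t} \Vert = O(t)$ as $t \to 0$.} Let $\theta^{t}_{j}$ be the restriction of $\theta^{t}$ to $V_{j}$, so that $\theta^{t}_{1}=0$. Assume inductively that $\Vert \theta^{t}_{j} \Vert = O(t)$. Harmonic forms lie in a finite dimensional space, so $\theta^{t}_{j} \to 0$ smoothly.

We claim that the restriction of the form $H$ to $V_{j}$ converges weakly to the identity. These restrictions have bounded mass; let $H_{\infty}$ be a weak limit. Taking $a=0$ and $s$ parallel in $V_{j}$ in \eqref{jets} gives $(H_{\infty})_{y\bar{y}} \geq 0$. Since $\int i\partial\bar{\partial}\tr H_{\infty} = 0$, this forces $(H_{\infty})_{y\bar{y}} = 0$. So $H_{\infty}$ is smooth, and integration by parts shows that it is parallel. It thus equals its parallel part, the identity, as claimed.

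Now restrict all data to $V_{j+1}$ and let $\Pi$ be the orthogonal projection onto $V_{j}$, so that $\Pi b = b$. Fix $\epsilon>0$. In \eqref{jets} take $a = \epsilon b^{*}s$, and sum over $s$ in a parallel unitary frame of $V_{j}$. Since $b^{*}$ is holomorphic, the terms involving derivatives of $H$ add up to
\begin{equation*}
\tr(H\Pi)_{y\bar{y}} + 2\,\mathrm{Re}\left( \epsilon \tr(Hb^{*})_{\bar{y}} - \tr(Hb\Pi)_{y} \right).
\end{equation*}
The function $\tr(H\Pi)$ and the forms $\tr(Hb^{*})\,dy$ and $\tr(Hb\Pi)\,d\bar{y}$ are globally defined, so these terms integrate to zero against $i\,dy \wedge d\bar{y}$. What remains is
\begin{align*}
2\epsilon \int \tr(H\beta\beta^{*})\,\omega & \leq \int \tr\left( H(\epsilon^{2}\beta^{*}\beta + \beta\Pi\beta^{*} + t^{2}\Pi) \right) \omega \\
& \leq K \left( \epsilon^{2}\Vert \theta^{t}_{j+1} \Vert^{2} + \Vert \theta^{t}_{j} \Vert^{2} + t^{2} \right).
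\end{align*}
The integral on the left involves only the restriction of $H$ to $V_{j}$. Viewed as a quadratic form on the finite dimensional space of harmonic forms with values in $\mathrm{Hom}(V_{j+1},V_{j})$, it converges to the square of the $L^{2}$ norm by the claim. So for small $t$ it is at least $\kappa \Vert \theta^{t}_{j+1} \Vert^{2}$, with $\kappa>0$ independent of $t$. Choosing $\epsilon = \kappa/K$ gives $\Vert \theta^{t}_{j+1} \Vert = O(t)$.

\emph{Step 4: conclusion.} Trivialize $V$ by $\nabla$ on the universal cover of $C$, and let $\mathcal{B}$ be the set of values of the original form $\theta$ on unit tangent vectors. By Step 3 and \eqref{distortion}, a product of $k+1$ matrices in $\mathcal{B}$ has norm $O(t^{-k}t^{k+1})$, and hence is zero. The common kernel of all $p$-fold products is invariant under monodromy, so it defines a parallel subbundle $V'_{p}$. We have $V'_{0}=0$ and $V'_{k+1}=V$, and $\theta$ maps $V'_{p}$ into $V'_{p-1}$. Thus the $V'_{p}$ are holomorphic subbundles with unitary flat quotients.
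\end{proof}

\subsection{Direct Images}

For $A=0$ the next result is the singular metric version of Fujita's theorem \cite{HPS18, LS24}.

\begin{thrm} \label{fujita}
Let $f: X \to C$ be a surjective morphism to a curve and let $T$ be a current in the class of a line bundle $L$. Suppose that $\OO(A)$ is a quotient of $f^{*}E$, where $E$ is numerically flat of Loewy length at most $\ell$. Then
\begin{equation*}
W = f_{*}\left( \OO(K_{X/C}+L+A) \otimes \J(T) \right)
\end{equation*}
is nef, and each quotient bundle of $W$ of degree zero is numerically flat of Loewy length at most $\ell$.
\end{thrm}

\begin{proof}
Put $E$ in the harmonic form above, using a filtration of length $\ell$. Multiply the flat metric on the $j$th graded piece by $t^{2(\ell-j)}$. The resulting metrics $h_{t}$ are parallel and satisfy $t^{2(\ell-1)}h_{1} \leq h_{t} \leq h_{1}$. With respect to $h_{t}$ the form $\theta$ has norm $O(t)$. As $\theta$ is harmonic, the Chern curvature is $-(\theta \wedge \theta^{*} + \theta^{*} \wedge \theta) = O(t^{2})$, with adjoints taken for $h_{t}$. After enlarging $\omega$, the quotient metric on $A$ has curvature at least $-t^{2}f^{*}\omega$. Give $L$ a singular metric with curvature current $T$.

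By \cite{PT18} and \cite[Theorem 21.1]{HPS18}, for a projective surjective morphism of complex manifolds and a semipositively curved singular line bundle $(M,h)$, the fiberwise $L^{2}$ metric on $f_{*}(\OO(K_{X/C}+M) \otimes \J(h))$ defines a semipositively curved singular hermitian metric. That is, it is finite and positive almost everywhere, and the logarithm of the dual norm of each local section of the dual is plurisubharmonic. Apply this over discs in $C$ to $M = L+A$, correcting the metric by a potential of $t^{2}\omega$. We obtain dual $L^{2}$ metrics $H_{t}$ on $W^{*}$ with
\begin{equation*}
i\partial\bar{\partial}\log H_{t}(s,s) \geq -t^{2}\omega, \qquad H_{1} \leq H_{t} \leq t^{-2(\ell-1)}H_{1}.
\end{equation*}
The first inequality shows that $H_{t}$ is bounded and implies hypothesis (1) of Proposition \ref{key}.

Let $V \subset W^{*}$ be a subbundle of rank $r$. Seminegativity passes to subbundles and determinants, so $i\partial\bar{\partial}\log\det(H_{t}|_{V}) \geq -rt^{2}\omega$ in holomorphic frames. Letting $t \to 0$ gives $\deg V \leq 0$. Thus $W$ is nef. If $\deg V = 0$ then $V$ is semistable, and Proposition \ref{key} shows that $V$, hence also $V^{*}$, has Loewy length at most $\ell$.
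\end{proof}

\subsection{Currents on Flat Fiber Bundles}

\begin{prop} \label{lower}
Let $f: X \to Y$ be a flat fiber bundle, $L$ an induced line bundle with $L_{F}$ big, and $T$ a current in its class. For every surjective $g: X' \to X$ and every valuation $w$ on $X'$ we have $w(g^{*}T) \geq w(\mathfrak{s}_{\bullet})$.
\end{prop}

\begin{proof}
Choose an induced line bundle $A_{0}$ and a divisor $M_{0}$ on $Y$ with $A_{0}+f^{*}M_{0}$ very ample. With $n = \dim X$, set
\begin{equation*}
A = (n+1)A_{0}, \qquad D = K_{X/Y}+A, \qquad M = K_{Y}+(n+1)M_{0}.
\end{equation*}
Let $\ell$ be the rank of $f_{*}\OO(A)$ and put $E_{m} = f_{*}\OO(mL+D)$. By Nadel vanishing and Castelnuovo--Mumford regularity, $\OO(mL+D+f^{*}M) \otimes \J(mT)$ is globally generated. Regard a global section $s$ of this sheaf as a section of $E_{m}(M)$. We claim that it lies in $(\soc^{\ell}E_{m})(M)$.

This is trivial if $Y$ is a point. Otherwise let $C \subset Y$ be a complete intersection curve and let $X_{C} = f^{-1}(C)$. By Fubini's theorem, for almost every $C$ the current $T$ restricts to $X_{C}$ and $s|_{X_{C}}$ lies in $\J(mT|_{X_{C}})$. Then $s|_{C}$ is a section of $W(M)$, where
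\begin{equation*}
W = f_{*}\left( \OO_{X_{C}}(K_{X_{C}/C}+mL+A) \otimes \J(mT|_{X_{C}}) \right) \subset E_{m}|_{C}.
\end{equation*}
Theorem \ref{fujita} applies with $E = f_{*}\OO(A)|_{C}$. So $W$ is a nef subsheaf of a semistable bundle of degree zero, and must be a subbundle of degree zero. By the same theorem its Loewy length is at most $\ell$. Lemma \ref{restriction} gives $W \subset (\soc^{\ell}E_{m})|_{C}$. These curves cover a dense subset of $Y$, which proves the claim.

By \eqref{socle} we conclude that $\J(mT) \subset \mathfrak{a}_{m}$, in the notation of Lemma \ref{cramer} with $k=\ell$. That lemma and fact (A) give
\begin{equation*}
w(\mathfrak{c}) + m\,w(g^{*}T) \geq w(\mathfrak{c} \cdot \mathfrak{a}_{m}) \geq (m + \min_{i} c_{i})\,w(\mathfrak{s}_{\bullet}).
\end{equation*}
Divide by $m$ and let $m \to \infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flatthm}:]
Since $0 \neq \mathfrak{s}_{m} \subset \mathfrak{u}_{m}(L)$ for large $m$, the divisor $L$ is pseudo-effective. Lemma \ref{unitary} and Proposition \ref{lower} give $v(T_{min}) = v(\mathfrak{s}_{\bullet})$ for every $v$. As $f$ is locally a product, forming multiplier ideals commutes with inducing ideals from $F$. So (1) follows from \eqref{valuative}.

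For (2), let $\mathfrak{b}_{m}$ be induced by the base ideal of $R_{m}$; we must show $\sigma_{v}(L) = v(\mathfrak{b}_{\bullet})$. On a log resolution of $\mathfrak{b}_{m}$ the relatively free part of $mL$ is a quotient of a numerically flat bundle, hence nef. Thus $\sigma_{v}(L) \leq v(\mathfrak{b}_{m})/m$. Conversely, fix an ample $A$. Since $L$ is $f$-big, we can write $pL + f^{*}M \sim A + E$ with $p>0$ and $E \geq 0$. Adding $\epsilon E$ to effective divisors $\mathbb{Q}$-linearly equivalent to $L+\epsilon A$ gives
\begin{equation*}
(1+p\epsilon)\,v(\mathfrak{b}_{\bullet}) \leq v(\Vert L+\epsilon A \Vert) + \epsilon v(E)
\end{equation*}
for rational $\epsilon>0$. Let $\epsilon \to 0$.

If $U$ acts trivially on $F$, then $R^{U}=R$ because $U$ has no non-trivial characters. Suppose instead that it acts non-trivially. Choose a birational morphism $\mu: F' \to F$ and a surjection $F' \to Q$ with $\mathbb{C}(Q) = \mathbb{C}(F)^{U}$; then $\dim Q < \dim F$. For $0 \neq s \in R^{U}_{m}$ write $\frac{1}{m}\mu^{*}\mathrm{div}(s) = D_{hor}+D_{ver}$, where $D_{hor}$ consists of the components dominating $Q$. Ratios of invariant sections lie in $\mathbb{C}(Q)$, so $D_{hor}$ is independent of $s$ and $m$. If the two multiplier ideals agreed for all $c$, then $R^{U}$ and $R$ would have the same asymptotic valuations, giving $D_{hor} \leq N_{\sigma}(\mu^{*}L_{F})$. Then $D_{ver}$ would be big, although it misses the general fiber over $Q$. This is a contradiction. (Compare the proof of the abundance criterion in \cite{Leh14}.)
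\end{proof}

\section{Refined Ideals} \label{refinedsection}

\subsection{Flatly Abundant Divisors}

\begin{defn} \label{fadefn}
A pseudo-effective $\mathbb{Q}$-divisor $L$ on $X$ is \emph{flatly abundant} if there are an \'etale modification $\phi: X' \to X$ and a surjection $g: X' \to P$ onto the total space of a flat fiber bundle such that
\begin{equation*}
\phi^{*}L \equiv g^{*}B + N.
\end{equation*}
Here $B$ is an induced $\mathbb{Q}$-divisor that is big on the fibers of $P$, and $N$ is a $\mathbb{Q}$-divisor with $0 \leq N \leq N_{\sigma}(\phi^{*}L)$.
\end{defn}

Every variety is a flat fiber bundle over a point, so big $\mathbb{Q}$-divisors are flatly abundant. The definition is modeled on the description of abundant divisors through the Iitaka fibration.

\begin{prop} \label{faformula}
If $L$ is flatly abundant, then $v(T_{min}) = v(\Vert L \Vert_{u})$ for every valuation $v$.
\end{prop}

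\begin{proof}
After rescaling, $B$ is an induced line bundle and $N$ is integral. Let $\mathfrak{s}_{\bullet}$ be the graded sequence attached to $B$, and lift $v$ to a valuation $w$ on $X'$. By (B), $\phi^{*}T_{min}-[N]$ is a current in the class of $g^{*}B$. By (C) it is at least as singular as the pullback of a minimal current of $B$. Proposition \ref{lower} therefore gives
\begin{equation*}
v(T_{min}) \geq w(N) + w(\mathfrak{s}_{\bullet}).
\end{equation*}
On the other hand $\mathfrak{s}_{m} \cdot \OO_{X'}(-mN) \subset \mathfrak{u}_{m}(g^{*}B+N)$. By Lemma \ref{unitary} the right side is thus at least $v(\Vert L \Vert_{u})$, which is at least $v(T_{min})$.
\end{proof}

\subsection{Perturbations}

\begin{defn} \label{taudefn}
Fix a norm on $N^{1}(X)$ and let $L$ be a pseudo-effective $\mathbb{R}$-divisor. Set
\begin{equation*}
\tau_{v}(L) = \lim_{\epsilon \to 0} \, \sup_{L'} \, v(\Vert L' \Vert_{u}),
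\end{equation*}
where $L'$ runs over the flatly abundant $\mathbb{Q}$-divisors such that $L'-L$ is pseudo-effective of norm at most $\epsilon$. The \emph{refined ideal} of $L$ is $\J_{\tau}(L) = \J(v \mapsto \tau_{v}(L))$.
\end{defn}

The limit is monotone and independent of the norm. No metrics enter the definition, and $\J_{\tau}(L)$ depends only on the numerical class of $L$.

\begin{proof}[Proof of Theorem \ref{main} (1) and (2):]
By \eqref{valuative}, part (1) follows from
\begin{equation} \label{chain}
\sigma_{v}(L) \leq \tau_{v}(L) \leq v(T_{min}).
\end{equation}
For the first inequality take $\mathbb{Q}$-divisors $L_{i} = L+A_{i}$ with $A_{i}$ ample and tending to $0$. They are big, so $v(\Vert L_{i} \Vert_{u}) = \sigma_{v}(L_{i})$ by Proposition \ref{faformula} and (B). These numbers tend to $\sigma_{v}(L)$.

For the second, let $L'$ be as in Definition \ref{taudefn} and choose a current $S$ in the class of $L'-L$. Intersecting with an ample class on a model that extracts $v$ gives $v(S) \leq C_{v}\epsilon$, where $C_{v}$ is independent of $L'$ and $\epsilon$. As $T_{min}+S$ lies in the class of $L'$, Proposition \ref{faformula} gives $v(\Vert L' \Vert_{u}) \leq v(T_{min}) + C_{v}\epsilon$. This proves \eqref{chain}.

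Now let $L$ be flatly abundant. Taking $L' = c'L$ with rational $c'$ decreasing to $c$ gives $\tau_{v}(cL) \geq c\,v(\Vert L \Vert_{u}) = v(cT_{min})$. Equality holds by \eqref{chain}, and (2) follows from \eqref{valuative}.
\end{proof}

Our method needs the map $g$ in Definition \ref{fadefn} to be surjective, and we leave the following question open.

\begin{ques}
Is $\J(cT_{min}) = \J(c\Vert L \Vert_{u})$ whenever $\OO(L)$ is a quotient of a numerically flat vector bundle?
\end{ques}

\section{Examples} \label{examplessection}

Propositions \ref{projbundle} and \ref{mds} together prove Theorem \ref{main} (3).

\subsection{Projective Bundles over Curves}

\begin{prop} \label{projbundle}
Let $E$ be a vector bundle on a curve $C$. Every pseudo-effective $\mathbb{Q}$-divisor on $X = \mathbb{P}(E)$ is flatly abundant.
\end{prop}

\begin{proof}
Let $E_{1} \subset E$ be the maximal destabilizing subbundle, of rank $r$ and slope $\mu$. The pseudo-effective cone is spanned by a fiber $F$ and by $L = \OO(1)-\mu F$ (see \cite[Chapter IV]{Nak04}). Big classes, the zero class and multiples of $F$ are pullbacks of big classes, so it remains to treat $L$.

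Since $\mathrm{End}(E_{1})$ is numerically flat, $P = \mathbb{P}(E_{1})$ is a flat fiber bundle with holonomy in $PGL_{r}$. The class $\OO_{P}(1)-\mu F$ is represented by the induced divisor $B = -K_{P/C}/r$. If $E_{1}=E$ we are done. Otherwise let $\phi: X' \to X$ be the blow-up of $\mathbb{P}(E/E_{1})$ and let $N$ be the preimage of the center. Linear projection gives $g: X' \to P$ with $\phi^{*}L \equiv g^{*}B+N$.

Let $\mu'<\mu$ be the maximal slope of $E/E_{1}$, and let $M$ be a line bundle of degree $m(\epsilon-\mu)$. A section of $S^{m}E \otimes M$ vanishing to order exactly $j$ along $N$ gives a non-zero section of $S^{j}E_{1} \otimes S^{m-j}(E/E_{1}) \otimes M$. Comparing slopes yields $(m-j)(\mu-\mu') \leq m\epsilon$. Since $F$ is nef and $L+\epsilon F$ is big,
\begin{equation*}
\sigma_{N}(L) \geq \sigma_{N}(L+\epsilon F) \geq 1 - \frac{\epsilon}{\mu-\mu'}.
\end{equation*}
Letting $\epsilon \to 0$ gives $N \leq N_{\sigma}(\phi^{*}L)$.
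\end{proof}

Explicitly, $\J(cT_{min})$ for this $L$ is the asymptotic multiplier ideal defined by the maximal polystable subbundles of slope $m\mu$ in $S^{m}E_{1}$.

\begin{exmple}
Let $E_{0}$ be a non-split extension of $\OO_{C}$ by $\OO_{C}$, so that $G=U=\mathbb{G}_{a}$, and take $L = \OO(1)$. On $\mathbb{P}(E_{0})$ we have $R^{U} = \mathbb{C}[x_{0}]$, and $T_{min}$ is integration along a section. This recovers the example of \cite{DPS94, Koi15}. On $\mathbb{P}(S^{2}E_{0})$ we have $R^{U} = \mathbb{C}[x_{0},\,x_{1}^{2}-4x_{0}x_{2}]$. The base locus is a curve, and in suitable transverse coordinates $\mathfrak{s}_{2} = (z_{1},z_{2}^{4})$. Hence
\begin{equation*}
\J(cT_{min}) = \J\left( (z_{1},z_{2}^{4})^{c/2} \right).
\end{equation*}
This ideal is non-trivial exactly for $c \geq 5/2$, while $\J_{\sigma}(cL) = \OO_{X}$ for all $c$.
\end{exmple}

\subsection{Mori Dream Fibers}

\begin{prop} \label{mds}
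Let $f: X \to Y$ be a flat fiber bundle over a curve or an abelian variety whose fiber $F$ is a Mori Dream Space. Then every pseudo-effective $\mathbb{Q}$-divisor $L$ on $X$ is flatly abundant. The same holds on any variety with nef tangent bundle.
\end{prop}

\begin{proof}
The total space $\PP$ is connected, because $G$ is the holonomy group. As $\mathrm{Pic}(F)$ is discrete, the restriction of $L$ to the fibers is a $G$-invariant class, and so a multiple of it can be linearized. Thus $L \sim_{\mathbb{Q}} L_{0}+f^{*}M$ with $L_{0}$ induced and pseudo-effective on $F$.

We check that $M$ is pseudo-effective. Let $d = \dim F$ and let $A$ be induced and $f$-ample. The direct images of multiples of $A$ are numerically flat, so Grothendieck--Riemann--Roch gives $f_{*}(A^{d+1}) \equiv 0$. Applying this also to $A+\epsilon L_{0}$ gives $f_{*}(L_{0} \cdot A^{d}) \equiv 0$. So $M$ is numerically a positive multiple of $f_{*}(L \cdot A^{d})$, which is pseudo-effective since $A$ is nef.

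On a Mori Dream Space, section rings are finitely generated and asymptotic valuations are continuous on the closed effective cone \cite{HK00, ELMNP06}. Resolve equivariantly both the map given by a sufficiently divisible multiple of $L_{0}|_{F}$ and its image. We get $G$-morphisms $F \leftarrow F' \to Z$ such that the pullback of $L_{0}|_{F}$ is the sum of its negative part $N_{\sigma}$ and the pullback of a big and semiample linearized $\mathbb{Q}$-divisor on $Z$. Passing to associated bundles gives $\phi: X' \to X$ and $g: X' \to P = \PP \times^{G} Z$ with
\begin{equation*}
\phi^{*}L \equiv g^{*}(B+M) + N,
\end{equation*}
where $B$ is induced, nef and big on fibers. Restriction to general fibers shows that $N \leq N_{\sigma}(\phi^{*}L)$. If $M \equiv 0$ we are done. If $M$ is ample then $B+M$ is big, and we regard $P$ as a flat fiber bundle over a point. This settles the case of a curve.

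If $Y$ is abelian, we may first pull back by an isogeny so that $Y = Y_{0} \times Y_{1}$ and $M$ is numerically the pullback of an ample divisor on $Y_{1}$. By \cite{Lan12} we have $\pi_{1}^{S}(Y) = \pi_{1}^{S}(Y_{0}) \times \pi_{1}^{S}(Y_{1})$. So $\PP$ comes from a product of principal $G_{i}$-bundles $\PP_{i} \to Y_{i}$, where $G_{0}$ and $G_{1}$ commute. Then $P = \PP_{0} \times^{G_{0}} P_{1}$ is a flat fiber bundle over $Y_{0}$ with fiber $P_{1} = \PP_{1} \times^{G_{1}} Z$. For this structure $B+M$ is induced and big on fibers, as required.

Finally, a variety with nef tangent bundle has a finite \'etale cover whose Albanese map $\alpha$ is smooth with Fano fibers, and for which every $\alpha_{*}\OO(-mK)$ is numerically flat \cite[Section 3]{DPS94}. These bundles form a finitely generated algebra in the Tannakian category, so $\alpha$ is a flat fiber bundle. Fano varieties are Mori Dream Spaces by \cite{BCHM10}.
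\end{proof}

\subsection{Irrational Lelong Numbers}

Irrational asymptotic valuations of big divisors go back to Cutkosky \cite{Cut86}. Theorem \ref{flatthm} transfers his construction to nef divisors.

\begin{exmple} \label{irrational}
Let $H$ and $N$ be very ample divisors on a variety $Z$. Embed $\OO(-N)$ as a subbundle of $\OO(H)^{\oplus r}$, with quotient $\mathcal{Q}$. Choose $a>0$ so that $\mathcal{Q}^{*}(aH)$ is globally generated. The vector group $U = \mathrm{Hom}(\mathcal{Q},\OO(aH))$ acts on $\mathcal{E} = \OO(aH) \oplus \OO(H)^{\oplus r}$, and hence on $F = \mathbb{P}(\mathcal{E})$ and on the ample line bundle $L_{F} = \OO(1)$. The invariant subsheaf of $S^{m}\mathcal{E}$ is $S^{m}(\OO(aH) \oplus \OO(-N))$, so
\begin{equation*}
R^{U}_{m} = \bigoplus_{j=0}^{m} H^{0}(Z,jaH-(m-j)N).
\end{equation*}
The $j$th summand vanishes to order exactly $j$ along $\Gamma = \mathbb{P}(\OO(H)^{\oplus r})$. Thus the asymptotic order of $R^{U}$ along $\Gamma$ is $1/(1+a\lambda)$, where $\lambda$ is the largest number with $H-\lambda N$ pseudo-effective.

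On a curve $C$ of large genus, an injection $U^{*} \to H^{1}(C,\OO_{C})$ defines a principal $U$-bundle with holonomy group $U$. The induced line bundle $L$ on the associated fiber bundle is nef, and its minimal current has generic Lelong number $1/(1+a\lambda)$ along the divisor induced by $\Gamma$. Now let $Z$ be the square of an elliptic curve, with fibers $F_{1},F_{2}$ and diagonal $\Delta$. For $H = 3(F_{1}+F_{2})$ and $N = 3(F_{1}+2F_{2}+\Delta)$ we get $\lambda = (5-\sqrt{5})/10$.
\end{exmple}

\subsection{Conjugate Varieties}

An automorphism of $\mathbb{C}$ acts on an $\mathbb{R}$-divisor by conjugating its components and keeping their coefficients.

\begin{proof}[Proof of Theorem \ref{galois}:]
Take a nodal plane cubic over $\mathbb{Q}$ whose smooth locus is identified over $\mathbb{Q}$ with $\mathbb{G}_{m}$, with a flex as origin. For transcendental $q$, let $X_{q}$ be the blow-up of $\mathbb{P}^{2}$ at the points $2^{\pm 1},3^{\pm 1},5^{\pm 1},7^{\pm 1},q$. The strict transform $L_{q}$ of the cubic is nef, and its normal bundle corresponds to $q^{\pm 1} \in \mathbb{C}^{*} = \mathrm{Pic}^{0}(L_{q})$. By \cite[Theorem 1.1]{Koi17}, $L_{q}$ has a smooth semipositive metric if $q = e^{2\pi i\alpha}$ with $\alpha$ real and Diophantine, whereas $[L_{q}]$ has minimal singularities if $|q| \neq 1$. (The Diophantine condition is removed in \cite{CFSTZ26}.) So $\J(T_{min})$ is $\OO$ in the first case and $\OO(-L_{q})$ in the second. Both cases contain transcendental numbers, and any two transcendental numbers are conjugate under $\mathrm{Aut}(\mathbb{C})$.
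\end{proof}

\begin{exmple} \label{realclass}
Let $Y = \mathbb{C}^{2}/\Lambda$ be the square of an elliptic curve defined over $\mathbb{Q}$, and set $l_{\pm} = y_{1} \pm \sqrt{2}y_{2}$. Let $X_{\pm}$ be the quotient of $\mathbb{C}^{2} \times \mathbb{P}^{1}$ by the action
\begin{equation} \label{action}
\lambda \cdot (y,z) = \left( y+\lambda,\; z - \overline{l_{\pm}(\lambda)} \right)
\end{equation}
of $\Lambda$, and let $D_{\pm} = \{ z = \infty \}$. These flat $\mathbb{P}^{1}$-bundles compactify the $\mathbb{G}_{a}$-bundles given by the lines spanned by $d\bar{l}_{\pm}$ in $H^{1}(Y,\OO_{Y})$. They are therefore conjugate under $\sqrt{2} \mapsto -\sqrt{2}$. The form $M = \frac{i}{2\pi}dl_{+} \wedge d\bar{l}_{+}$ represents a real combination of the two fibers and the diagonal, which are defined over $\mathbb{Q}$. So the classes $L_{\pm} = D_{\pm}+M$ are conjugate as well.

The function $w = z+\bar{l}_{\pm}$ is well defined off $D_{\pm}$. The form $\frac{i}{2\pi}\partial\bar{\partial}\log(1+|w|^{2})$ extends to a smooth representative of $D_{\pm}$, and direct computation shows that it is at least $-\frac{i}{2\pi}dl_{\pm} \wedge d\bar{l}_{\pm}$. Hence $L_{+}$ is semipositive and its ideal $\J(T_{min})$ is trivial.

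Now let $T$ be a current in the class $L_{-}$. Formula \eqref{action}, with $\lambda \in \mathbb{C}^{2}$, defines an action of the real torus $Y$ on $X_{-}$ by automorphisms. Averaging $T$ preserves its class and its generic Lelong number along $D_{-}$. So we may assume that $T = M + \frac{i}{\pi}\partial\bar{\partial}u(w)$ off $D_{-}$, with $u(w) \leq \log(1+|w|)+O(1)$. On $\{ l_{+}=0 \}$ the function $u(z+\bar{l}_{-})$ is plurisubharmonic in $(z,l_{-})$ and invariant under translation by a totally real plane. Thus $u$ is convex, and its growth forces it to be constant. It follows that $T = M+[D_{-}]$. Therefore $\J(T_{min}) = \OO(-D_{-})$ for $L_{-}$, and no algebraic formula gives $\J(T_{min})$ for both classes.
\end{exmple}

\end{document}
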